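\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\alt}[1]{#1^{\downarrow}}
\newcommand{\numindsub}[2]{\#\mathrm{IndSub}(#1\to #2)}
\newcommand{\sindsub}[1]{\#\textnormal{\textsc{IndSub}}(#1)}
\newcommand{\pindsub}[1]{\#\textnormal{\textsc{ParIndSub}}(#1)}
\newcommand{\wone}{\textnormal{\textsf{\#W[1]}}}
\DeclareMathOperator{\im}{im}

\title{Counting Small Induced Subgraphs:\\ A Sharp Threshold for Monotone Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a non-constant, edge-monotone invariant of $k$-vertex graphs. We study the time needed to sum $\Phi$ over the induced $k$-vertex subgraphs of an $n$-vertex graph. If $\Phi$ has values in $\{0,\dots,c\}$, then results of Curticapean and Neuen give an exponent of $\Omega(k/c)$ under ETH. This is tight for constant $c$ and says nothing once $c$ is linear in $k$. For $c=k$, easy invariants exist. We close this gap:
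\begin{itemize}
\item If $c\le k-1$, then ETH implies the optimal exponent $\Omega(k)$, with an absolute constant.
\item More generally, this holds for integer-valued $\Phi$ whenever the difference between its largest and smallest value is $O(k)$ and is not a multiple of $k$. Every multiple of $k$ is the difference of some easy invariant.
\item It also holds if $\Phi$ takes $o(k/\log k)$ distinct integer values of polynomial size.
\end{itemize}
The corresponding parameterized problems are $\wone$-hard. For monotone graph properties, we also raise the lower bound on the Weisfeiler-Leman dimension from $k/4$ to $k/2-o(k)$.

Our proofs work modulo several large primes at once. Powers of cycles carry each congruence from an independent set to a clique, and Vinogradov's three primes theorem is used to combine the congruences.
\end{abstract}

\section{Introduction}

Many statistics of a large graph $G$ are averages over its small induced subgraphs. Examples are the probability that $k$ random vertices induce a connected graph, and the expected chromatic number of the graph they induce. Up to normalization, such a statistic has the form
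\[
\numindsub{\Phi}{G}\coloneqq\sum_{X\subseteq V(G),\,|X|=k}\Phi(G[X]),
\]
where $\Phi$ is a \emph{$k$-vertex graph invariant}, that is, an isomorphism-invariant map from $k$-vertex graphs to $\mathbb Q$. There are two standard ways to ask for its complexity.
\begin{enumerate}
\item In the problem $\sindsub{\Phi}$, both $k$ and $\Phi$ are fixed and the input is an $n$-vertex graph $G$. Time $O(n^k)$ suffices, and the goal is to bound the exponent from below under the Exponential-Time Hypothesis (ETH)~\cite{IPZ01}.
\item In the problem $\pindsub{\Phi}$, the invariant is defined on graphs of all sizes. The input is $(G,k)$, the parameter is $k$, and we sum the \emph{slice} $\Phi^{(k)}$, the restriction of $\Phi$ to $k$-vertex graphs. Here the goal is $\wone$-hardness.
\end{enumerate}

\subsection{Summing a Monotone Invariant}

Jerrum and Meeks~\cite{JM15} introduced these problems for graph \emph{properties}, the invariants with values in $\{0,1\}$. D\"oring, Marx and Wellnitz~\cite{DMW25} studied them for general invariants. We call $\Phi$ \emph{increasing} if adding an edge never lowers its value, and \emph{monotone} if $\Phi$ or $-\Phi$ is increasing. For non-constant monotone $\Phi$ with values in $\{0,\dots,c\}$, the following is known.

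\begin{enumerate}
\item For $c=1$, the parameterized problem is $\wone$-hard~\cite{DMW24}, and ETH implies an exponent of $\Omega(k)$. The latter was shown by Curticapean and Neuen~\cite[Theorem~1.3]{CN25} and independently in~\cite{DMW25}.
\item Hardness extends to $c\le(1-\varepsilon)\sqrt k$~\cite{DMW25} and further to $c=o(k)$~\cite[Section~4.5]{CN25}, but the bound on the exponent drops to $\Omega(k/c)$.
\item For $c=k$, the problem can be easy~\cite{DMW25}. If $\Phi$ is the number of isolated vertices, then
\begin{equation}\label{eq:isolated}
\numindsub{\Phi}{G}=\sum_{v\in V(G)}\binom{n-1-\deg(v)}{k-1}.
\end{equation}
\end{enumerate}

The bound $\Omega(k/c)$ is thus tight at both ends of the range $1\le c\le k$, and one might expect the complexity to decay gradually in between. We show that the exponent is still $\Omega(k)$ for $c=k-1$.

\subsection{The Known Technique: Finding Bicliques in the Sub-Expansion}

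The function $\numindsub{\Phi}{\star}$ is a linear combination of subgraph counts of $k$-vertex patterns, called its \emph{sub-expansion}. The coefficient of a pattern $H$ is the \emph{alternating enumerator}
\[
\alt{\Phi}(H)\coloneqq\sum_{S\subseteq E(H)}(-1)^{|E(H)\setminus S|}\,\Phi\big((V(H),S)\big).
\]
One dense pattern with a non-zero coefficient makes the whole sum hard~\cite{DRSW22,CN25}. We therefore define
\[
b(\Phi)\coloneqq\max\{\ell\mid K_{\ell,\ell}\text{ is a subgraph of a $k$-vertex graph $H$ with }\alt{\Phi}(H)\ne0\},
\]
with $b(\Phi)=0$ for constant $\Phi$. The tight bound for properties rests on the following theorem, which builds on Rivest and Vuillemin~\cite{RV76} and on Dodis and Khanna~\cite{DK99}.

\begin{theorem}[{\cite[Theorem~4.7]{CN25}}]\label{thm:known}
Every non-constant monotone $k$-vertex graph property $\Phi$ satisfies $b(\Phi)>k/4$.
\end{theorem}

In~\cite{CN25}, an invariant with $c+1$ values is turned into a property by applying a polynomial of degree $c$ to it. This costs a factor of $c$ in the density of the pattern. Another route is to work modulo a prime $p>c$ on a vertex set whose size is a power of $p$. The bicliques found in this way shrink as $p$ grows.

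\subsection{Our Approach: Congruences Modulo Large Primes}

Let $\Phi$ be monotone and integer-valued, and define its \emph{span} as
\[
\Delta_\Phi\coloneqq|\Phi(K_k)-\Phi(I_k)|,
\]
where $I_k$ is the edgeless graph. Suppose that $\Delta_\Phi=O(k)$ and that $b(\Phi)$ is small. We build $K_k$ from $I_k$ in steps and control the change of $\Phi$ in each step.

\paragraph{Filling a Clique.}
Take a constant number $T$ of blocks of prime size $p=\Theta(k)$. By a standard orbit count, joining two blocks changes $\Phi$ by a multiple of $p$. This argument says nothing about edges \emph{inside} a block, because their orbits are cycles, and cycles are sparse. We handle these edges by monotonicity. Adding one more cycle to each of three or more blocks gives, after relabeling, a subgraph of what we get by joining these blocks. A second orbit count, modulo $p^2$, shows that $\Phi$ depends on the joins only through the degrees of the blocks. This lets us find a set of joins that leaves $\Phi$ unchanged, so the new cycles leave it unchanged as well. It follows that filling a clique on $Tp$ vertices changes $\Phi$ by a multiple of $p$.

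\paragraph{Combining Six Primes.}
We split the $k$ vertices into six sets of sizes $T_1p_1,\dots,T_6p_6$, fill each set, and join the resulting cliques. This expresses $\Delta_\Phi$ as a non-negative integer combination of $p_1,\dots,p_6$. Vinogradov's theorem provides so many splittings that only multiples of $k$ can be expressed in this way for all of them.

\subsection{Our Results}

\paragraph{Invariants with Values Below $k$.}
Our main result extends the tight bound for monotone properties to the whole range in which it can hold.

\begin{theorem}\label{thm:intro-main}
There are $k_0,\delta>0$ with the following property. If $k\ge k_0$ and $\Phi$ is a non-constant monotone $k$-vertex graph invariant with values in $\{0,\dots,k-1\}$, then $\sindsub{\Phi}$ has no $O(n^{\delta k})$ time algorithm under ETH.

If a computable invariant $\Phi$ has infinitely many slices of this kind, then $\pindsub{\Phi}$ is $\wone$-hard.
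\end{theorem}

The exponent is optimal up to the constant $\delta$, and the range is optimal by~\eqref{eq:isolated}. Up to an additive shift, the theorem applies to the chromatic number, clique number, number of components, maximum degree, degeneracy, treewidth, matching number and domination number. Some of these were treated one by one in~\cite{DMW25}.

\paragraph{Invariants of Moderate Span.}
The threshold at $k$ comes from a divisibility condition, which remains necessary for tractability at larger spans.

\begin{theorem}\label{thm:intro-span}
There are $k_0,\delta>0$ with the following property. Let $k\ge k_0$ and $1\le C\le k^{1/14}$, and let $\Phi$ be a monotone integer-valued $k$-vertex graph invariant with $\Delta_\Phi\le Ck$ and $k\nmid\Delta_\Phi$. Then $\sindsub{\Phi}$ has no $O(n^{\delta k/C^4})$ time algorithm under ETH.

If a computable invariant $\Phi$ has infinitely many slices of this kind, where $C$ may depend on $k$, then $\pindsub{\Phi}$ is $\wone$-hard.
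\end{theorem}

Three easy invariants explain the hypotheses. Multiples of the number of isolated vertices realize every span divisible by $k$. For even $k$, the number of edges has span $\binom k2$, which is not divisible by $k$, so some bound on the span is needed. Finally, for even $k$, half the number of odd-degree vertices is an integer between $0$ and $k/2$, with the extremes attained on $I_k$ and $K_k$. Its sum can be computed from the degrees of $G$, as in~\eqref{eq:isolated}, so monotonicity is needed too.

\paragraph{Invariants with Small Image.}
Let $\iota_\Phi\coloneqq|\im(\Phi)|-1$. The bound from~\cite{CN25} is in fact $\Omega(k/\iota_\Phi)$, for arbitrary rational values. We remove the factor $\iota_\Phi$ when the values are integers with few digits.

\begin{theorem}\label{thm:intro-image}
There are $k_0,\delta>0$ with the following property. If $k\ge k_0$ and $\Phi$ is a non-constant monotone integer-valued $k$-vertex graph invariant with $\iota_\Phi\ln\Delta_\Phi\le k/25$, then $\sindsub{\Phi}$ has no $O(n^{\delta k})$ time algorithm under ETH.

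If a computable invariant $\Phi$ has infinitely many slices of this kind, then $\pindsub{\Phi}$ is $\wone$-hard.
\end{theorem}

\paragraph{Weisfeiler-Leman Dimension.}
Curticapean and Neuen ask for tighter bounds on the Weisfeiler-Leman dimension of $\numindsub{\Phi}{\star}$. For monotone properties, we improve Theorem~\ref{thm:known} to $b(\Phi)\ge k/2-o(k)$, which asymptotically doubles their bound.

\subsection{Related Results}

Theorem~\ref{thm:intro-main} has a univariate counterpart due to Cohen, Shpilka and Tal~\cite{CST17}: a non-constant polynomial mapping $\{0,\dots,n\}$ into $\{0,\dots,n-1\}$ has degree $n-o(n)$. They likewise use congruences modulo large primes.

Several of our tools have earlier sources. Counting fixed points modulo $p$ was brought to alternating enumerators in~\cite{DRSW22}, and circulant graphs appear as fixed points in~\cite{DMW24}. Lemma~\ref{lem:embed} plays the role of the embedding of disjoint cliques into a join used in~\cite{RV76}. The case distinction in Lemma~\ref{lem:critical} is modeled on~\cite{RV76,KSS84}. Babai, Banerjee, Kulkarni and Naik~\cite{BBKN10} used Vinogradov's theorem to partition vertex sets in the study of evasiveness.

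Without monotonicity, even non-constant properties can be easy~\cite{CDN25}. See~\cite{CL26} for recent hardness results on non-monotone properties.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and states the results we rely on. Section~\ref{sec:blowups} develops blow-ups by cycle powers. Section~\ref{sec:hardness} contains the proofs of Theorems~\ref{thm:intro-main}--\ref{thm:intro-image}, and Section~\ref{sec:wl} treats the Weisfeiler-Leman dimension.

\section{Preliminaries}\label{sec:prelim}

We use $[m]=\{1,\dots,m\}$, and $\ZZ_m$ denotes the integers modulo $m$.

\subsection{Graphs}

Graphs are finite and simple. We write $G+H$ for the disjoint union and $\overline G$ for the complement. A \emph{module} of $G$ is a vertex set $X$ such that each vertex outside $X$ is adjacent to all or none of $X$. We call a graph a \emph{star} if some vertex lies on all of its edges. Thus stars may have isolated vertices, and edgeless graphs are stars.

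The \emph{lexicographic product} $F\circ X$ has vertex set $V(F)\times V(X)$. Vertices $(i,x)$ and $(j,y)$ are adjacent if $ij\in E(F)$, or if $i=j$ and $xy\in E(X)$. This product is associative. The sets $\{i\}\times V(X)$ are its \emph{blocks}.

For an integer $0\le r\le(m-1)/2$, the \emph{cycle power} $C_m^r$ is the $2r$-regular graph on $\ZZ_m$ in which distinct vertices are adjacent if their cyclic distance is at most $r$. We have $C_m^0\cong I_m$, and $C_m^{(m-1)/2}\cong K_m$ for odd $m$.

\subsection{Alternating Enumerators and Hardness}

When the vertex set is fixed, we identify a graph with its edge set. By M\"obius inversion, the alternating enumerators are the unique numbers with
\begin{equation}\label{eq:mobius}
\Phi(G)=\sum_{S\subseteq E(G)}\alt{\Phi}(S)\qquad\text{for all $k$-vertex graphs }G.
\end{equation}
In other words, they are the coefficients of the multilinear polynomial that represents $\Phi$ in the edge indicators $x_e$. They are invariant under isomorphisms, and they are integers if $\Phi$ is integer-valued. Negating $\Phi$ changes none of $b(\Phi)$, $\Delta_\Phi$ and $\iota_\Phi$, so we may always take a monotone invariant to be increasing.

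\begin{fact}\label{fact:operations}
Let $\Phi$ be an increasing integer-valued $k$-vertex invariant.
\begin{enumerate}[label=(\alph*)]
\item The \emph{dual} $\Phi^*(G)\coloneqq-\Phi(\overline G)$ is increasing, with $\Delta_{\Phi^*}=\Delta_\Phi$ and $b(\Phi^*)=b(\Phi)$.
\item Let $X$ be an independent module of a $k$-vertex graph $G$. For graphs $Y$ on $X$, let $\Psi(Y)\coloneqq\Phi(E(G)\cup E(Y))$. Then $\Psi$ is an increasing integer-valued $|X|$-vertex invariant with $\Delta_\Psi\le\Delta_\Phi$ and $b(\Psi)\le b(\Phi)$.
\end{enumerate}
\end{fact}

\begin{proof}
The function $\Psi$ is an invariant because every permutation of $X$ is an automorphism of $G$. The polynomials of $-\Phi^*$ and $\Psi$ arise from that of $\Phi$ by replacing variables $x_e$ with $1-x_e$ or with constants. Each resulting monomial divides an original one, so $b$ does not grow. Equality in (a) follows from $\Phi^{**}=\Phi$. The other claims are immediate.
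\end{proof}

All complexity consequences are drawn from the following theorem. Its first part builds on~\cite{CDNW25}.

\begin{theorem}[{\cite[Theorems~3.7 and~3.8]{CN25}}]\label{thm:template}
There are $\alpha,N_0>0$ such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item Let $\Phi$ be a $k$-vertex invariant and $\ell\ge1$. If $\alt{\Phi}(H)\ne0$ for a graph $H$ with $|E(H)|\ge k\ell\ge N_0$, then $\sindsub{\Phi}$ has no $O(n^{\alpha\ell})$ time algorithm under ETH.
\item If $\Phi$ is a computable invariant and the graphs $H$ with $\alt{\Phi}(H)\ne0$ have unbounded treewidth, then $\pindsub{\Phi}$ is $\wone$-hard.
\end{enumerate}
\end{theorem}

\subsection{Prime Numbers}

Besides the prime number theorem, we need the counting form of Vinogradov's theorem.

\begin{theorem}[Vinogradov; see {\cite[Theorem~1.8]{GT10}}]\label{thm:vinogradov}
There is $\kappa>0$ such that, for every sufficiently large odd $N$, at least $\kappa N^2/(\ln N)^3$ triples of primes $p_1,p_2,p_3\ge N/4$ satisfy $p_1+p_2+p_3=N$.
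\end{theorem}

This is the classical, unconditional case $s=1$ of the cited theorem, with matrix $(1,1,1)$ and convex body $[N/4,N]^3$. The singular series is bounded away from zero for odd $N$, and proper prime powers contribute a negligible amount.

\section{General Approach: Blow-Ups by Cycle Powers}\label{sec:blowups}

Throughout this section, $p$ is an odd prime. Given an invariant $\Phi$ on $Tp$ vertices and $0\le r\le(p-1)/2$, we define the \emph{$r$-th level} of $\Phi$ to be the $T$-vertex invariant
\[
\Phi_r(F)\coloneqq\Phi(F\circ C_p^r).
\]
The levels connect the two extreme graphs, since
\begin{equation}\label{eq:ends}
\Phi_0(I_T)=\Phi(I_{Tp})\qquad\text{and}\qquad\Phi_{(p-1)/2}(K_T)=\Phi(K_{Tp}).
\end{equation}

\subsection{Passing to the Next Level}

\begin{lemma}\label{lem:embed}
For $t\ge3$ and $0\le r<(p-1)/2$, the graph $I_t\circ C_p^{r+1}$ is isomorphic to a spanning subgraph of $K_t\circ C_p^r$.
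\end{lemma}

\begin{proof}
View both graphs on $\ZZ_t\times\ZZ_p$. The pairs at cyclic distance $r+1$ form a cycle on $\ZZ_p$, which has a proper coloring $\chi\colon\ZZ_p\to\ZZ_t$. Consider the bijection
\[
(i,x)\mapsto(i+\chi(x),x).
\]
An edge of $I_t\circ C_p^{r+1}$ joins $(i,x)$ to $(i,y)$, where $x$ and $y$ have distance at most $r+1$. If $\chi(x)\ne\chi(y)$, then the images lie in different blocks. Otherwise, the images lie in the same block and the distance is at most $r$. In both cases they are adjacent in $K_t\circ C_p^r$.
\end{proof}

\subsection{Alternating Enumerators of a Level}

\begin{lemma}\label{lem:orbits}
Let $\Phi$ be an integer-valued invariant on $Tp$ vertices, let $0\le r\le(p-1)/2$, and let $F$ be a graph on $[T]$.
\begin{enumerate}[label=(\alph*)]
\item If $p\nmid\alt{\Phi_r}(F)$, then $\alt{\Phi}(H)\ne0$ for some graph $H\supseteq F\circ I_p$.
\item If $b(\Phi)<p$, then $p\mid\alt{\Phi_r}(F)$ unless $F$ is edgeless. Hence $\Phi_r$ is constant modulo $p$.
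\item If $b(\Phi)<p$, then $p^2\mid\alt{\Phi_r}(F)$ unless $F$ is a star.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{trace} of a set $S\subseteq E(K_T\circ C_p^r)$ as the graph on $[T]$ in which distinct $i,j$ are adjacent if $S$ has an edge between blocks $i$ and $j$. Then $S\subseteq E(F\circ C_p^r)$ holds exactly if the trace of $S$ is a subgraph of $F$. Uniqueness in~\eqref{eq:mobius} gives
\begin{equation}\label{eq:trace}
\alt{\Phi_r}(F)=\sum_{S\text{ with trace }F}\alt{\Phi}(S).
\end{equation}
The group $\ZZ_p^T$ acts on $K_T\circ C_p^r$ by rotating the blocks independently. This action preserves traces and alternating enumerators, and all orbit sizes are powers of $p$.

If the sum~\eqref{eq:trace} is not divisible by $p$, then it has a non-zero term for which $S$ is fixed by the group. Such a set contains all $p^2$ edges between blocks $i$ and $j$, for every $ij\in E(F)$. This proves (a). Part (b) follows from (a) and~\eqref{eq:mobius}.

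For (c), let $F$ not be a star, and let $S$ have trace $F$ and $\alt{\Phi}(S)\ne0$. The stabilizer of $S$ is a linear subspace $W\subseteq\ZZ_p^T$, and the orbit of $S$ has size $p^{\dim W^\perp}$. Let $ij\in E(F)$. If $W$ projected onto all of $\ZZ_p^2$ in the coordinates $i,j$, then $S$ would contain $K_{p,p}$, contrary to $b(\Phi)<p$. So $W^\perp$ contains a non-zero vector whose support lies in $\{i,j\}$.

Since $F$ has an edge, $\dim W^\perp\ge1$. If the dimension were $1$, then the vectors obtained for the different edges would all have the same non-empty support, and $F$ would be a star. Thus every orbit of non-zero terms in~\eqref{eq:trace} has size divisible by $p^2$.
\end{proof}

When the span is small compared to $p^2$, the last congruence forces the coefficient to vanish. Each level is then a sum over vertex degrees.

\begin{lemma}\label{lem:degrees}
Let $\Phi$ be an increasing integer-valued invariant on $Tp$ vertices with $b(\Phi)<p$ and $4\Delta_\Phi<p^2$. For every $0\le r\le(p-1)/2$, there is a non-decreasing function $g\colon\{0,\dots,T-1\}\to\frac p2\ZZ$ with $g(0)=0$ such that all graphs $F$ on $[T]$ satisfy
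\begin{equation}\label{eq:degrees}
\Phi_r(F)=\Phi_r(I_T)+\sum_{v\in[T]}g(\deg_F(v)).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\alt{\Phi_r}$ is supported on stars. Otherwise, choose a non-star $F$ with $\alt{\Phi_r}(F)\ne0$ and as few edges as possible. It contains a set $E_0$ that consists of two disjoint edges or of a triangle. Let $E_1\coloneqq E(F)\setminus E_0$. By~\eqref{eq:mobius} and the choice of $F$,
\[
\sum_{Y\subseteq E_0}(-1)^{|E_0\setminus Y|}\,\Phi_r(E_1\cup Y)=\sum_{E_0\subseteq S\subseteq E(F)}\alt{\Phi_r}(S)=\alt{\Phi_r}(F).
\]
The left side is a sum of at most four differences of values of $\Phi$, so $|\alt{\Phi_r}(F)|\le4\Delta_\Phi<p^2$. This contradicts Lemma~\ref{lem:orbits}(c).

For $1\le j\le T-1$, let $a_j$ be the value of $\alt{\Phi_r}$ on a star with $j$ edges. It is a multiple of $p$ by Lemma~\ref{lem:orbits}(b). We count the stars in $F$ by their centers, noting that a single edge has two centers. Then~\eqref{eq:mobius} becomes~\eqref{eq:degrees} with
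\[
g(D)\coloneqq\frac{a_1D}{2}+\sum_{j\ge2}a_j\binom Dj.
\]
Finally, let $0\le D\le T-2$ and take $K_{2,D}$ padded with isolated vertices. Joining the two vertices on its first side changes $\Phi_r$ by $2(g(D+1)-g(D))$. This change is non-negative, so $g$ is non-decreasing.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

In view of Theorem~\ref{thm:template}, our task is to bound $b(\Phi)$ from below.

\subsection{Invariants of Moderate Span}

\begin{theorem}\label{thm:span}
There is $k_0$ such that the following holds for all $k\ge k_0$ and $1\le C\le k^{1/14}$. If $\Phi$ is a monotone integer-valued $k$-vertex invariant with $\Delta_\Phi\le Ck$ and $k\nmid\Delta_\Phi$, then
\[
b(\Phi)\ge\frac{k}{4\cdot10^5\cdot C^2}.
\]
\end{theorem}

The proof uses three lemmas. The first fills a clique, the second joins two cliques, and the third chooses their sizes.

\begin{lemma}\label{lem:clique}
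Let $p$ be an odd prime and $T=tm$ with integers $t\ge3$ and $m\ge1$. Let $\Phi$ be an increasing integer-valued invariant on $Tp$ vertices such that
\[
b(\Phi)<p,\qquad 4\Delta_\Phi<p^2,\qquad m>\frac{4\Delta_\Phi}{Tp}.
\]
Then $p\mid\Delta_\Phi$.
\end{lemma}

\begin{proof}
Each level is constant modulo $p$ by Lemma~\ref{lem:orbits}(b). By~\eqref{eq:ends}, it suffices to find, for each $0\le r<(p-1)/2$, a graph $F$ with $\Phi_{r+1}(F)=\Phi_r(F)$.

Let $g$ be the function from Lemma~\ref{lem:degrees} for level $r$. We have
\[
T\cdot g(T-1)=\Phi_r(K_T)-\Phi_r(I_T)\le\Delta_\Phi,
\]
and each strict increase of $g$ is at least $p/2$. So $g$ increases at most $2\Delta_\Phi/(Tp)<m/2$ times. The $\lceil m/2\rceil$ intervals
\[
\{2jt,\dots,2jt+t-1\},\qquad 0\le j\le(m-1)/2,
\]
are disjoint subsets of $\{0,\dots,T-1\}$. Hence $g$ is constant on one of them. For the corresponding $j$, let
\[
F\coloneqq C_m^j\circ I_t\qquad\text{and}\qquad F'\coloneqq C_m^j\circ K_t.
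\]
These $T$-vertex graphs are regular of degrees $2jt$ and $2jt+t-1$, so $\Phi_r(F)=\Phi_r(F')$ by~\eqref{eq:degrees}. Applying Lemma~\ref{lem:embed} at each vertex of $C_m^j$, we get, up to isomorphism,
\[
F\circ C_p^r\ \subseteq\ F\circ C_p^{r+1}=C_m^j\circ(I_t\circ C_p^{r+1})\ \subseteq\ C_m^j\circ(K_t\circ C_p^r)=F'\circ C_p^r.
\]
Since $\Phi$ is increasing, $\Phi_r(F)\le\Phi_{r+1}(F)\le\Phi_r(F')=\Phi_r(F)$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $\Phi$ be an increasing integer-valued $k$-vertex invariant. Let $G$ be a $k$-vertex graph with disjoint modules $A,B$ that are cliques and have no edges between them. Suppose that $p\coloneqq|A|$ is prime, that $q\coloneqq|B|\ge p$, and that
\[
b(\Phi)<\frac{p}{8\Delta_\Phi/q+2}.
\]
If $G'$ arises from $G$ by adding all edges between $A$ and $B$, then $\Phi(G')-\Phi(G)$ is a non-negative integer combination of $p$ and $q$.
\end{lemma}

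\begin{proof}
Write $b\coloneqq b(\Phi)$ and $\Delta\coloneqq\Delta_\Phi$, and note that $b<p$. Every permutation of $A$ or of $B$ is an automorphism of both $G$ and $G'$. So if we join $j$ vertices of $B$ to all of $A$ in $G$, the resulting value of $\Phi$ depends only on $j$. Call it $f(j)$.

For $Y\subseteq B$, consider the sets $S\subseteq E(G')$ for which $Y$ is exactly the set of vertices in $B$ with an $S$-neighbor in $A$. The sum of $\alt{\Phi}(S)$ over these sets depends only on $|Y|$. Call it $a_{|Y|}$. By~\eqref{eq:mobius},
\[
f(j)=\sum_{i=0}^{q}a_i\binom ji.
\]
Rotating $A$ gives an action of $\ZZ_p$ on the sets $S$ associated with $Y$, and a fixed set contains all edges between $A$ and $Y$. If $|Y|>b$, then a fixed set contains $K_{b+1,b+1}$ and contributes zero. Hence $p\mid a_i$ for all $i>b$. The increments $d_j\coloneqq f(j+1)-f(j)$, for $0\le j<q$, therefore satisfy
\[
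d_j\equiv P(j)\pmod p,\qquad\text{where}\quad P(x)\coloneqq\sum_{i=1}^{b}a_i\binom{x}{i-1}.
\]
As $b<p$, this is a well-defined polynomial over $\ZZ_p$ of degree less than $b$.

The increments are non-negative integers with sum at most $\Delta$. The set $\{0,\dots,q-1\}$ contains $\lfloor q/p\rfloor\ge q/(2p)$ disjoint intervals of length $p$. On one of them, the increments sum to at most $2p\Delta/q$, so at least $p/2$ of them are at most $4\Delta/q$. Consequently, some value occurs at least
\[
\frac{p/2}{4\Delta/q+1}>b
\]
times in this interval. The indices in the interval are distinct modulo $p$, so $P$ is a constant $\beta\in\{0,\dots,p-1\}$. Since $d_j\ge0$, each $d_j$ equals $\beta$ plus a non-negative multiple of $p$. Thus $f(q)-f(0)$ equals $\beta q$ plus a non-negative multiple of $p$.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $k$ be sufficiently large, let $1\le C\le k^{1/14}$, and let $0\le\Delta\le Ck$ be an integer with $k\nmid\Delta$. Then there are integers $T_1,\dots,T_6$ and primes $p_1,\dots,p_6$ such that
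\begin{enumerate}[label=(\roman*)]
\item $T_1p_1+\dots+T_6p_6=k$, and $T_ip_i\ge k/12$ for all $i$,
\item each $T_i$ satisfies $240C<T_i\le305C$ and is divisible by $3$, $4$ or $5$, and
\item $\Delta$ is not a non-negative integer combination of $p_1,\dots,p_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute. Let $T\coloneqq60\lceil4C\rceil+3$. Let $T'\coloneqq T+1$ if $k$ is odd and $T'\coloneqq T+2$ if $k$ is even. Then $T$ and $T'$ are coprime, both satisfy (ii), and $T+T'\equiv k\pmod2$.

The equation $Tx+T'x'=(k-T-T')/2$ has an integer solution. Hence
\begin{equation}\label{eq:split}
TN+T'N'=k
\end{equation}
has a solution in odd integers $N=2x+1$ and $N'=2x'+1$. Adding multiples of $(2T',-2T)$, we obtain $\Omega(k/C^2)$ odd solutions with $TN,T'N'\ge k/3$. Call these solutions \emph{balanced}.

We will choose a balanced solution, primes $p_1,p_2,p_3\ge N/4$ with sum $N$, and primes $p_4,p_5,p_6\ge N'/4$ with sum $N'$. With $T_1=T_2=T_3=T$ and $T_4=T_5=T_6=T'$, conditions (i) and (ii) then hold. Moreover, $p_i\ge k/(3660C)$, so the coefficients of any combination violating (iii) lie in
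\[
R\coloneqq\{0,\dots,\lfloor3660C^2\rfloor\}.
\]
We exclude all such combinations in three steps.

\emph{Step 1: We choose $(N,N')$ with $aN+a'N'\ne\Delta$ for all $a,a'\in R$.}
Suppose that, for fixed $a,a'$, two distinct solutions of~\eqref{eq:split} satisfy $aN+a'N'=\Delta$. Subtracting gives $aT'=a'T$. By coprimality, $(a,a')=\lambda(T,T')$ for an integer $\lambda$. Then $\Delta=\lambda k$, a contradiction. So only $|R|^2=O(C^4)$ of the $\Omega(k/C^2)$ balanced solutions are excluded, and one remains.

\emph{Step 2: We choose $p_1,p_2,p_3$ with $c_1p_1+c_2p_2+c_3p_3+a'N'\ne\Delta$ for all $c_1,c_2,c_3,a'\in R$.}
If $c_1=c_2=c_3$, this holds by Step~1. If, say, $c_1\ne c_2$, then equality and $p_1+p_2+p_3=N$ determine $p_1$ and $p_2$ from $p_3$. So each choice of coefficients excludes at most $N$ triples, for a total of $O(C^8N)$.

\emph{Step 3: We choose $p_4,p_5,p_6$ with $c_1p_1+\dots+c_6p_6\ne\Delta$ for all $c_1,\dots,c_6\in R$.}
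If $c_4=c_5=c_6$, this holds by Step~2. As before, the other choices of coefficients exclude $O(C^{12}N')$ triples in total.

We have $N,N'=\Omega(k/C)$ and $C^{13}(\ln k)^3=o(k)$. Thus, in both of the last two steps, Theorem~\ref{thm:vinogradov} provides more triples than are excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
We may assume that $\Phi$ is increasing. Suppose that $b(\Phi)<k/(4\cdot10^5\cdot C^2)$, and apply Lemma~\ref{lem:primes} with $\Delta=\Delta_\Phi$. By (i) and (ii), we have $k/(3660C)\le p_i\le k/240$. Since $3660\cdot98<4\cdot10^5$ and $k$ is large, each $p_i$ is odd and satisfies
\begin{equation}\label{eq:bounds}
b(\Phi)<\frac{p_i}{98C}\qquad\text{and}\qquad4\Delta_\Phi<p_i^2.
\end{equation}
Partition the $k$ vertices into sets $V_1,\dots,V_6$ with $|V_i|=T_ip_i$. We go from $I_k$ to $K_k$ in two phases.

In the first phase, we turn $V_1,\dots,V_6$ into cliques, one after the other. Just before it is filled, $V_i$ is an independent module. Let $\Psi$ be the invariant on $V_i$ given by Fact~\ref{fact:operations}(b), so that filling $V_i$ raises $\Phi$ by $\Delta_\Psi$. Write $T_i=tm$ with $t\in\{3,4,5\}$. Then
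\[
m>48C\ge\frac{4\Delta_\Psi}{T_ip_i}.
\]
Together with~\eqref{eq:bounds}, this shows that Lemma~\ref{lem:clique} applies to $\Psi$. So filling $V_i$ raises $\Phi$ by a non-negative multiple of $p_i$.

In the second phase, we process the pairs $i<j$ one after the other. For each pair, we split $V_i$ into sets $A$ of size $p_i$ and join these sets to $B\coloneqq V_j$, one at a time. Before each of these steps, $A$ and $B$ are cliques and modules with no edges between them. We also have $|B|\ge k/12\ge p_i$ and $8\Delta_\Phi/|B|+2\le98C$. By~\eqref{eq:bounds} and Lemma~\ref{lem:join}, the step raises $\Phi$ by a non-negative integer combination of $p_i$ and $T_jp_j$.

Summing over all steps expresses $\Delta_\Phi$ as a non-negative integer combination of $p_1,\dots,p_6$. This contradicts Lemma~\ref{lem:primes}(iii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intro-main} and~\ref{thm:intro-span}]
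Under the hypotheses of Theorem~\ref{thm:intro-span}, Theorem~\ref{thm:span} yields a graph $H$ with $\alt{\Phi}(H)\ne0$ that contains $K_{b,b}$ for some $b=\Omega(k/C^2)$. We apply Theorem~\ref{thm:template}(a) with $\ell=\lfloor b^2/k\rfloor$. Since $k/C^4\ge k^{5/7}$, we have $\ell\ge1$ and $\ell=\Omega(k/C^4)$ for large $k$. The treewidth of $H$ is at least $b=\Omega(k^{6/7})$, so Theorem~\ref{thm:template}(b) gives $\wone$-hardness.

A non-constant monotone invariant with values in $\{0,\dots,k-1\}$ has $0<\Delta_\Phi<k$. So Theorem~\ref{thm:intro-main} follows from the case $C=1$.
\end{proof}

\subsection{Invariants with Small Image}

If there are few values, then a single well-chosen prime suffices, and the span may be much larger.

\begin{theorem}\label{thm:image}
Let $k$ be sufficiently large. Every non-constant monotone integer-valued $k$-vertex invariant $\Phi$ with $\iota_\Phi\ln\Delta_\Phi\le k/25$ satisfies $b(\Phi)>k/4$.
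\end{theorem}

The next lemma finds a level on which the invariant leaves its minimum. We use it again in Section~\ref{sec:wl}.

\begin{lemma}\label{lem:critical}
Let $\Phi$ be an increasing integer-valued $k$-vertex invariant. Let $t\ge3$, and let $p,q$ be odd primes such that
\[
0\le k-tp\le q\le k/2,\qquad b(\Phi)<q,\qquad q\nmid\Delta_\Phi.
\]
Then, possibly after replacing $\Phi$ by $\Phi^*$, the $tp$-vertex invariant $\Psi(G)\coloneqq\Phi(G+I_{k-tp})$ has a level $r$ with
\[
\Psi_r(I_t)=\Phi(I_k)<\Psi_r(K_t).
\]
\end{lemma}

\begin{proof}
Let $s\coloneqq k-tp$ and $L\coloneqq K_{tp}+I_s$. Suppose that $\Psi$ is constant both for $\Phi$ and for $\Phi^*$. Then $\Phi(L)=\Phi(I_k)$ and $\Phi(\overline L)=\Phi(K_k)$.

The graph $G\coloneqq K_{k-q}+I_q$ is isomorphic to a subgraph of $L$, so $\Phi(G)=\Phi(I_k)$. Let $A$ consist of $q$ vertices of its clique, and let $B$ consist of its $q$ isolated vertices. Joining $A$ to $B$ gives a graph $G'$ with $q\ge s$ universal vertices. This graph contains a copy of $\overline L$, so $\Phi(G')=\Phi(K_k)$.

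By~\eqref{eq:mobius}, $\Delta_\Phi$ is the sum of $\alt{\Phi}(S)$ over all $S\subseteq E(G')$ with an edge between $A$ and $B$. The group $\ZZ_q^2$ acts on these sets by rotating $A$ and $B$. Each fixed set contains $K_{q,q}$ and contributes zero. Hence $q\mid\Delta_\Phi$, a contradiction.

So we may assume that $\Psi$ is not constant. By~\eqref{eq:ends}, there is a least $r$ with $\Psi_r(K_t)>\Phi(I_k)$. If $r=0$, then $\Psi_r(I_t)=\Phi(I_k)$ by definition. If $r>0$, then Lemma~\ref{lem:embed} gives $\Phi(I_k)\le\Psi_r(I_t)\le\Psi_{r-1}(K_t)=\Phi(I_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}]
Assume that $\Phi$ is increasing. Consider the non-zero numbers of the form $v-\Phi(I_k)$ or $\Phi(K_k)-v$ with $v\in\im(\Phi)$. They include $\Delta_\Phi$, and we obtain the same numbers from $\Phi^*$. Their product is at most $\Delta_\Phi^{2\iota_\Phi}\le e^{2k/25}$. By the prime number theorem, the primes in $(k/4,k/3]$ have product $e^{k/12+o(k)}$. Since $2/25<1/12$, one such prime $p$ divides none of these numbers.

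Suppose that $b(\Phi)<p$, and apply Lemma~\ref{lem:critical} with $t=3$ and $q=p$. Then $\Psi_r(K_3)-\Psi_r(I_3)$ is one of the numbers above. But $b(\Psi)<p$ by Fact~\ref{fact:operations}, so this difference is divisible by $p$ by Lemma~\ref{lem:orbits}(b). This contradiction shows that $b(\Phi)\ge p>k/4$.
\end{proof}

Theorem~\ref{thm:intro-image} now follows from Theorem~\ref{thm:template} with $\ell=\lfloor k/16\rfloor$.

\section{Weisfeiler-Leman Dimension}\label{sec:wl}

The \emph{Weisfeiler-Leman (WL) dimension} of a function $f$ on graphs is the least $d\ge1$ such that $f$ agrees on any two graphs that the $d$-dimensional WL algorithm fails to distinguish. If $\alt{\Phi}(H)\ne0$, then the WL dimension of $\numindsub{\Phi}{\star}$ is at least the treewidth of $H$~\cite[Lemma~6.4]{CN25}. In particular, it is at least $b(\Phi)$. So it is $\Omega(k)$ for all invariants in Theorems~\ref{thm:intro-main} and~\ref{thm:intro-image}, without any complexity assumption.

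For properties, we obtain a better constant by applying Theorem~\ref{thm:known} to a single level with four blocks.

\begin{theorem}\label{thm:half}
Every non-constant monotone $k$-vertex graph property $\Phi$ satisfies $b(\Phi)\ge k/2-o(k)$, where the error term depends only on $k$.
\end{theorem}

\begin{proof}
Let $k$ be large, and let $p$ and $q$ be the largest primes with $p\le k/4$ and $q\le k/2$. By the prime number theorem, both $2p$ and $q$ are $k/2-o(k)$. In particular, $p>64$ and $0\le k-4p\le q$.

We may assume that $\Phi$ is increasing and that $b(\Phi)<q$. Since $\Delta_\Phi=1$, Lemma~\ref{lem:critical} applies with $t=4$. It gives a level $\Psi_r$ that is, up to an additive constant, a non-constant monotone property of $4$-vertex graphs. Additive constants do not affect the alternating enumerator of a graph with at least one edge. So Theorem~\ref{thm:known} yields a $4$-vertex graph $F\supseteq K_{2,2}$ with
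\[
0<|\alt{\Psi_r}(F)|\le2^6<p.
\]
By Lemma~\ref{lem:orbits}(a), some graph $H$ with $\alt{\Psi}(H)\ne0$ contains $K_{2,2}\circ I_p\cong K_{2p,2p}$. Fact~\ref{fact:operations} now gives $b(\Phi)\ge2p$.
\end{proof}

\begin{corollary}
If $\Phi$ is a non-constant monotone $k$-vertex graph property, then $\numindsub{\Phi}{\star}$ has WL dimension at least $k/2-o(k)$.
\end{corollary}

\section{Conclusion}

Under ETH and for large $k$, we have determined the exact range of $c$ for which all non-constant monotone invariants with values in $\{0,\dots,c\}$ are hard. The exponent is $\Theta(k)$ for $c<k$, and it can be constant for $c\ge k$.

Our arguments use that the values are integers of limited size. For arbitrary rational values, we do not improve on the bound $\Omega(k/\iota_\Phi)$ from~\cite{CN25}. We expect the following to hold, but have not proved it.

\begin{conjecture}
There is $\delta>0$ such that $b(\Phi)\ge\delta(k-\iota_\Phi)$ for every non-constant monotone $k$-vertex graph invariant $\Phi$.
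\end{conjecture}

This would be optimal: for $1\le d<k$, the number of $d$-element sets of isolated vertices has $\iota_\Phi=k-d$ and $b(\Phi)\le d$. It also remains open whether the $\wone$-hardness in Theorem~\ref{thm:intro-span} extends from spans up to $k^{15/14}$ to all spans in $o(k^2)$.

\end{document}
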